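\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cp}{C_{\alpha,p}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\Hc}{\mathcal{H}^{n-1}_\infty}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial_*}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Polygonal paths and connectedness of fine domains\\ in nonlinear potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

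\noindent{\small{\bf Abstract}.
We determine how regular the paths joining two points of an $(\alpha,p)$-fine domain in $\R^n$ can be chosen, where $1<\alpha p\le n$. Fuglede's theorem that fine domains are polygonally connected extends to this setting if and only if $p\ge(2n-1)/(n-1+\alpha)$. For the $p$-Laplacian this reads $p\ge2-1/n$. For smaller $p$ we find the optimal variation exponent of the unit tangent. We also show that connectedness of a finely open set is a measure-theoretic property, which does not depend on $\alpha$ and $p$. It is equivalent to quasiconnectedness, and it survives the removal of any set of zero $(n-1)$-dimensional Hausdorff measure.}

\section{Introduction}

This paper is about paths in fine domains, i.e.\ in nonempty sets which are open and connected in the fine topology. Such a set can have empty Euclidean interior, so it is not clear that it contains any nonconstant path. Nevertheless, Fuglede~\cite{Fu80} proved that any two points of a fine domain of classical potential theory can be joined within it by finitely many line segments. See also Lyons~\cite{Ly} for the planar case.

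In nonlinear potential theory there is one fine topology for each Bessel capacity $\Cp$, and the classical one corresponds to $\alpha=1$ and $p=2$. Adams--Lewis~\cite{AL} showed that $(\alpha,p)$-fine domains are arcwise connected when $\alpha p>1$. Heinonen--Kilpel\"ainen--Mal\'y~\cite{HKM} continued this study and obtained local connectedness in the same range. These theorems leave open whether the arcs can be chosen polygonal, and if not, how regular they can be. To our knowledge this has not been decided even for $\alpha=1$.

We answer both questions. For $\theta\ge0$, a \emph{$\theta$-path} is a rectifiable path whose unit tangent has finite $\theta$-variation, see Definition~\ref{def-path}. The $0$-paths are the polygonal paths, and the $1$-paths are the paths of finite total curvature.

\begin{thm}\label{thm-paths}
Let $n\ge2$, $1<p<\infty$, $1<\alpha p\le n$ and $\theta\ge0$. Then the following are equivalent\/\textup{:}
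\begin{enumerate}
\item in every $(\alpha,p)$-fine domain $U\subset\R^n$, any two points can be joined by a $\theta$-path lying in $U$\textup{;}
\item $\displaystyle p\ge\frac{2n-1+\theta}{n-1+\alpha+\theta}$.
\end{enumerate}
If \textup{(b)} fails, then there are a fine domain $U$ and a point $x\in U$ such that no nonconstant $\theta$-path in $U$ starts at $x$.
\end{thm}

Thus, for each pair $(\alpha,p)$ there is a smallest exponent which works in all fine domains, namely
\[
\theta=\max\Bigl\{0,\ \frac{n-\alpha p}{p-1}-n+1\Bigr\}.
\]
It vanishes whenever $p\ge2$. For $\alpha=1$ the fine topology is the one generated by the $p$-superharmonic functions, by Kilpel\"ainen--Mal\'y~\cite{KM}. In that case polygonal paths suffice exactly when $p\ge2-1/n$, and paths of finite total curvature exactly when $p\ge2n/(n+1)$. The topologies with $0<\alpha<1$ arise for equations of fractional $p$-Laplace type, see Bj\"orn--Bj\"orn--Kim~\cite{BBK}.

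Our local construction reaches, from a given point $x$, a set of Lebesgue density one at $x$. Such a set need not be a fine neighbourhood of $x$. The passage from local to global is made possible by our second result. Here $\bd A$ denotes the measure-theoretic boundary of $A$.

\begin{thm}\label{thm-conn}
Let $n\ge2$, $1<p<\infty$ and $1<\alpha p\le n$, and let $U\subset\R^n$ be $(\alpha,p)$-finely open. Then the following are equivalent\/\textup{:}
\begin{enumerate}
\item $U$ is finely connected\/\textup{;}
\item $U$ is quasiconnected\/\textup{;}
\item $U\setm Z$ is finely connected for every set $Z$ with $\Hm(Z)=0$\textup{;}
\item $U$ is connected in the density topology\/\textup{;}
\item if $A$ is measurable and $\Hm(U\cap\bd A)=0$, then $|U\cap A|=0$ or $|U\setm A|=0$.
\end{enumerate}
\end{thm}

Quasiconnectedness was introduced by Fuglede~\cite{Fu71}, and Adams--Lewis~\cite{AL} proved that connected Euclidean open sets are quasiconnected when $\alpha p>1$. For $\alpha=1$, Latvala~\cite{La} showed that a set of capacity zero cannot disconnect a fine domain. From this Bj\"orn--Bj\"orn~\cite{BB} deduced the equivalence of (a) and (b) for $\alpha=1$. Theorem~\ref{thm-conn} extends these results to all orders $\alpha$, and replaces the sets of capacity zero by the larger class of $\Hm$-null sets.

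Condition (e) is a variant of the essential connectedness of Cagnetti--Colombo--De Philippis--Maggi~\cite{CCDM}. For $\alpha=p=1$, which lies outside our range, Bonicatto--Lahti--Pasqualetto~\cite{BLP} recently characterized the indecomposable sets of finite perimeter by fine connectedness. The equivalence of (a) and (e) is a counterpart of their theorem.

Theorem~\ref{thm-conn} is proved in Section~\ref{sect-bdy}, using the capacity estimates from Section~\ref{sect-cap}. The main step is a version of the Adams--Lewis inequality~\cite{AL} in which the fine boundary is replaced by the measure-theoretic one. Section~\ref{sect-local} contains the construction of paths. For $\theta=0$ we use radial projection, an idea going back to Deny~\cite{De}. For $\theta>0$ all rays from the point may be blocked. We then perturb a well-chosen ray at each scale, by an amount dictated by a maximal function. The counterexample and the proof of Theorem~\ref{thm-paths} are given in Section~\ref{sect-final}.

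\section{Notation and preliminaries}\label{sect-prelim}

\emph{From now on $n\ge2$, $1<p<\infty$ and $1<\alpha p\le n$. In particular, $0<\alpha<n$.}

\medskip

We write $B(x,r)$ for open balls and $|E|$ for Lebesgue outer measure. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless we say otherwise, they depend only on $n$, $\alpha$, $p$ and $\theta$. We put
\begin{equation}\label{eq-q}
q=\frac{n-\alpha p}{p-1},
\end{equation}
so that condition (b) in Theorem~\ref{thm-paths} is equivalent to $q\le n-1+\theta$.

Our reference for nonlinear potential theory is Adams--Hedberg~\cite{AH}. The Bessel kernel $G$ of order $\alpha$ is positive and decays exponentially at infinity. Its asymptotics at $0$ and $\infty$, see \cite[Section~1.2]{AH}, give
\begin{gather}
G(x)\le C|x|^{\alpha-n}\ \text{ for all }x,\qquad G(x)\ge c|x|^{\alpha-n}\ \text{ for }|x|\le6,\label{eq-G1}\\
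G(x)\le CG(x+h)\quad\text{if }|h|\le\min\{1,\tfrac12|x|\}.\label{eq-G2}
\end{gather}
The \emph{capacity} of $E\subset\R^n$ is
\[
\Cp(E)=\inf\{\|f\|_p^p: f\ge0\text{ and }G*f\ge1\text{ on }E\}.
\]
It is monotone and countably subadditive. Testing with a multiple of $r^{-\alpha}\chi_{B(x,2r)}$ shows that
\begin{equation}\label{eq-ball}
\Cp(\overline{B(x,r)})\le Cr^{n-\alpha p}\quad\text{for }0<r\le1.
\end{equation}

\begin{deff}
We call $E$ \emph{thin} at $x$ if
\begin{equation}\label{eq-thin}
\int_0^1\biggl(\frac{\Cp(E\cap B(x,r))}{r^{n-\alpha p}}\biggr)^{1/(p-1)}\frac{dr}{r}<\infty,
\end{equation}
and we call $U$ \emph{finely open} if its complement is thin at all points of $U$.
\end{deff}

The union of two sets which are thin at $x$ is thin at $x$. Hence the finely open sets form a topology, the \emph{$(\alpha,p)$-fine topology}.

A set $V$ is \emph{quasiopen} if there are open sets $O$ of arbitrarily small capacity for which $V\cup O$ is open. It is \emph{quasiconnected} if it is not the union of two disjoint quasiopen sets of positive capacity. The next result is due to Hedberg--Wolff~\cite{HW}, see also \cite[Section~6.4]{AH}. We need it only for condition (b) in Theorem~\ref{thm-conn}.

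\begin{thm}\label{thm-HW}
Every finely open set is quasiopen. Every quasiopen set $V$ contains a finely open set $W$ with $\Cp(V\setm W)=0$.
\end{thm}

A set $E$ has \emph{density zero} at $x$ if $|E\cap B(x,r)|=o(r^n)$ as $r\to0$. A set $V$ is \emph{density open} if its complement has density zero at all points of $V$. These sets form the \emph{density topology}. They are measurable. Indeed, a measurable hull $H$ of $\R^n\setm V$ has density zero at each point of $V$, so $|V\cap H|=0$ by the Lebesgue density theorem.

For measurable $A$, let $A^0$ and $A^1$ be the sets of points at which $A$ and $\R^n\setm A$, respectively, have density zero. Let $\bd A=\R^n\setm(A^0\cup A^1)$. We use the following theorem of De Giorgi and Federer, see \cite[4.5.6 and 4.5.11]{Fe}. If $\Omega$ is a ball or $\R^n$, then $A$ has finite perimeter in $\Omega$ if and only if $\Hm(\Omega\cap\bd A)<\infty$, and in that case
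\begin{equation}\label{eq-Fed}
P(A,\Omega)=\Hm(\Omega\cap\bd A).
\end{equation}
The other facts about perimeter that we use can be found in \cite[Chapter~3]{AFP}.

The \emph{Hausdorff content} $\Hc(E)$ is the infimum of $\sum_ir_i^{n-1}$ over all countable covers of $E$ by balls $B(x_i,r_i)$. It has the same null sets as the Hausdorff measure $\Hm$. If $\varphi$ is $\Lambda$-Lipschitz on $E$, then $\Hc(\varphi(E))\le C\Lambda^{n-1}\Hc(E)$. Moreover,
\begin{equation}\label{eq-vol}
|E|\le Cr\,\Hc(E)\quad\text{if }E\subset B(x,r).
\end{equation}

\begin{deff}\label{def-path}
Let $\theta\ge0$. A \emph{$\theta$-path} is a map
\[
\gamma(s)=\gamma(0)+\int_0^s\tau(t)\,dt,\quad 0\le s\le L<\infty,
\]
where $\tau:[0,L]\to S^{n-1}$ is measurable and
\[
V_\theta(\tau):=\sup\sum_{k=1}^N|\tau(s_k)-\tau(s_{k-1})|^\theta<\infty.
\]
The supremum is over all finite sequences $0\le s_0<\dots<s_N\le L$, and $0^0=0$.
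\end{deff}

Note that $V_0(\tau)<\infty$ exactly when $\tau$ is a step function. Reversals and concatenations of $\theta$-paths are again $\theta$-paths.

\section{Capacity and Hausdorff content}\label{sect-cap}

The first two lemmas are standard, cf.\ \cite[Section~5.1]{AH}. We prove them in the form needed here. For measurable $f\ge0$ let
\[
J_\rho f(z)=\int_{B(z,\rho)}G(z-w)f(w)\,dw.
\]

\begin{lem}\label{lem-cover}
Let $s\ge1$, $\alpha s>1$ and $\rho>0$. If $J_\rho f\ge\frac12$ on $S$, then
\[
\Hc(S)\le C\rho^{\alpha s-1}\int_{S_\rho}f^s\,dw,\quad\text{where }S_\rho=\bigcup_{z\in S}B(z,\rho),
\]
and $C$ also depends on $s$.
\end{lem}

\begin{proof}
Let $\rho_k=2^{-k}\rho$ and $z\in S$. By \eqref{eq-G1} and H\"older's inequality,
\[
\frac12\le C\sum_{k=0}^\infty\rho_k^{\alpha-n}\int_{B(z,\rho_k)}f\,dw
\le C\sum_{k=0}^\infty\rho_k^{\alpha-1/s}\biggl(\rho_k^{1-n}\int_{B(z,\rho_k)}f^s\,dw\biggr)^{1/s}.
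\]
As $\alpha>1/s$, there is a radius $t\le\rho$ with $t^{n-1}\le C\rho^{\alpha s-1}\int_{B(z,t)}f^s\,dw$. The $5$-covering lemma, applied to these balls, gives the claim.
\end{proof}

For $E\subset\R^n$, $x\in\R^n$ and $j\ge0$ we put
\[
\delta_j(E,x)=2^j\,\Hc(E\cap B(x,2^{-j}))^{1/(n-1)}.
\]

\begin{lem}\label{lem-thin}
If $\Cp(E)=0$, then $\Hm(E)=0$. If $E$ is thin at $x$, then
\[
\sum_j\delta_j(E,x)^b<\infty\quad\text{whenever }b>0\text{ and }b\ge q.
\]
\end{lem}

\begin{proof}
Let $S$ be a set with $\Cp(S)<t$, where $t$ is small. Choose $f\ge0$ with $G*f\ge1$ on $S$ and $\|f\|_p^p\le t$. For $\rho\le1$, H\"older's inequality gives
\[
G*f-J_\rho f\le
\begin{cases}
Ct^{1/p}\rho^{\alpha-n/p},&\text{if }\alpha p<n,\\
Ct^{1/p}(\log(2/\rho))^{1-1/p},&\text{if }\alpha p=n,
\end{cases}
\]
where the left-hand side stands for the integral over $\R^n\setm B(z,\rho)$. In the two cases we choose, respectively,
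\[
\rho=(Kt)^{1/(n-\alpha p)}\quad\text{and}\quad\rho=2\exp(-(Kt)^{-1/(p-1)}).
\]
If $K$ is a sufficiently large constant, then $J_\rho f\ge\frac12$ on $S$. Lemma~\ref{lem-cover} with $s=p$ yields
\begin{equation}\label{eq-cont}
\Hc(S)\le C\rho^{\alpha p-1}t\le C\rho^{n-1}.
\end{equation}
Letting $t\to0$ proves the first assertion.

Now let $E$ be thin at $x$, and let $c_j=\Cp(E\cap B(x,2^{-j}))$. By \eqref{eq-thin},
\[
\sum_j(2^{j(n-\alpha p)}c_j)^{1/(p-1)}<\infty.
\]
For large $j$ we apply \eqref{eq-cont} to $E\cap B(x,2^{-j})$ and let $t$ decrease to $c_j$. If $\alpha p<n$, this gives $\delta_j(E,x)^q\le C(2^{j(n-\alpha p)}c_j)^{1/(p-1)}$, which is summable. If $\alpha p=n$, it gives
\[
\delta_j(E,x)\le C2^j\exp(-c\,c_j^{-1/(p-1)}).
\]
In this case $c_j^{1/(p-1)}$ is nonincreasing and summable, so $jc_j^{1/(p-1)}\to0$. Hence $\delta_j(E,x)\le2^{-j}$ for large $j$.
\end{proof}

By Lemma~\ref{lem-thin} and \eqref{eq-vol}, a set which is thin at $x$ has density zero at $x$. Thus finely open sets are density open. In particular, they are measurable, and the nonempty ones have positive measure and positive capacity.

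The next lemma says that the balls in which a set has large content can be filled in at bounded cost in capacity. For $\kappa>0$ let
\[
E_\kappa=\{y\in\R^n:\Hc(E\cap B(y,\rho))\ge\kappa\rho^{n-1}\text{ for some }0<\rho\le1\}.
\]

\begin{lem}\label{lem-fill}
We have $\Cp(E_\kappa)\le C\,\Cp(E)$, where $C$ also depends on $\kappa$.
\end{lem}

\begin{proof}
Fix $s$ with $\max\{1,1/\alpha\}<s<p$. Let $0\le f\in L^p(\R^n)$ satisfy $G*f\ge1$ on $E$. Put $g=(M(f^s))^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator. Then $g\ge f$ a.e.\ and $\|g\|_p\le C\|f\|_p$. It is therefore enough to show that $G*g\ge c$ on $E_\kappa$.

Let $y\in E_\kappa$, with corresponding radius $\rho$. For $z\in E\cap B(y,\rho)$, \eqref{eq-G2} shows that
\[
1\le G*f(z)\le J_{2\rho}f(z)+C_1\,G*f(y).
\]
If $C_1\,G*f(y)\ge\frac12$, we are done. Otherwise $J_{2\rho}f\ge\frac12$ on $E\cap B(y,\rho)$, and Lemma~\ref{lem-cover} gives
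\[
\kappa\rho^{n-1}\le C\rho^{\alpha s-1}\int_{B(y,3\rho)}f^s\,dw.
\]
Hence $g\ge c\rho^{-\alpha}$ in $B(y,\rho)$, and $G*g(y)\ge c$ by \eqref{eq-G1}.
\end{proof}

\section{Fine domains and measure-theoretic boundaries}\label{sect-bdy}

In this section we prove Theorem~\ref{thm-conn}. We first record the relative isoperimetric inequality with content in place of measure.

\begin{lem}\label{lem-iso}
If $A$ is measurable and $B$ is a ball, then
\[
\min\{|B\cap A|,|B\setm A|\}^{(n-1)/n}\le C\,\Hc(B\cap\bd A).
\]
\end{lem}

\begin{proof}
Cover $B\cap\bd A$ by balls $B(x_i,r_i)$ with $\sigma:=\sum_ir_i^{n-1}<\infty$, and let $O$ be their union. Then $P(O,\R^n)\le C\sigma$ and $|O|\le C\sigma^{n/(n-1)}$.

Let $A'=A\cup O$. We have $\bd A'\subset\bd A\cup\bd O$. Also, $\bd A'$ does not meet the open set $O$, which contains $B\cap\bd A$. Hence $B\cap\bd A'\subset\bd O$. By the De Giorgi--Federer theorem, $A'$ has finite perimeter in $B$ and
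\[
P(A',B)\le\Hm(\bd O)=P(O,\R^n)\le C\sigma.
\]
The relative isoperimetric inequality gives $\min\{|B\cap A'|,|B\setm A'|\}\le C\sigma^{n/(n-1)}$. Since $|A'\setm A|\le|O|$, the same bound holds for $A$, with a larger constant. Now take the infimum over all covers.
\end{proof}

The following proposition is the key to Theorem~\ref{thm-conn}. Inequality \eqref{eq-AL} in its proof is the version of the Adams--Lewis inequality mentioned in the introduction. The use of balls which are half filled by $A$ comes from Gustin's boxing inequality~\cite{Gu}. For $\alpha=p=1$, fine and measure-theoretic boundaries were compared by Lahti~\cite{Lah}.

\begin{prop}\label{prop-key}
Let $U$ be finely open, and let $A$ be a measurable set with $\Hm(U\cap\bd A)=0$. Then $U\subset A^0\cup A^1$, and both $U\cap A^0$ and $U\cap A^1$ are finely open.
\end{prop}

\begin{proof}
Let $F=\R^n\setm U$. By the assumption and Lemma~\ref{lem-iso},
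\begin{equation}\label{eq-isoF}
\min\{|B\cap A|,|B\setm A|\}^{(n-1)/n}\le C\,\Hc(B\cap F)\quad\text{for every ball }B.
\end{equation}
Fix $x\in U$ and let $m(r)=|A\cap B(x,r)|/|B(x,r)|$. As $F$ is thin at $x$, Lemma~\ref{lem-thin} and \eqref{eq-isoF} imply that $\min\{m(r),1-m(r)\}\to0$ as $r\to0$. Since $m$ is continuous, it tends to $0$ or to $1$. Thus $U\subset A^0\cup A^1$.

By symmetry it remains to consider $x\in U\cap A^0$. Choose $r_0\le\frac12$ so that $m(2r)<2^{-n-1}$ for all $r\le r_0$. Let $r\le r_0$ and $y\in A^1\cap B(x,r)$. Then
\[
|A\cap B(y,r)|\le|A\cap B(x,2r)|<\tfrac12|B(y,r)|.
\]
Because $y\in A^1$, there is $\rho<r$ with $|A\cap B(y,\rho)|=\frac12|B(y,\rho)|$. By \eqref{eq-isoF}, $\Hc(F\cap B(y,\rho))\ge\kappa\rho^{n-1}$, where $\kappa>0$ depends only on $n$. As $B(y,\rho)\subset B(x,2r)$, this means that $y\in(F\cap B(x,2r))_\kappa$. Lemma~\ref{lem-fill} now gives
\begin{equation}\label{eq-AL}
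\Cp(A^1\cap B(x,r))\le C\,\Cp(F\cap B(x,2r))\quad\text{for }r\le r_0.
\end{equation}
Hence $A^1$ is thin at $x$. So is the complement of $U\cap A^0$, since it is contained in $F\cup A^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conn}]
(a) $\Rightarrow$ (e)
By Proposition~\ref{prop-key}, either $U\subset A^0$ or $U\subset A^1$. The Lebesgue density theorem then gives $|U\cap A|=0$ or $|U\setm A|=0$.

(e) $\Rightarrow$ (c) and (d)
Let $\Hm(Z)=0$. The fine topology is coarser than the density topology, so it suffices to show that $U\setm Z$ is connected in the latter. This set is density open. Suppose that it is the union of two disjoint nonempty density open sets $V_0$ and $V_1$. Both are measurable and have positive measure. For $A=V_1$ we have $V_0\subset A^0$ and $V_1\subset A^1$. Hence $U\cap\bd A\subset Z$, which contradicts (e).

(d) $\Rightarrow$ (a)
Finely open sets are density open.

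(c) $\Rightarrow$ (b)
Suppose that $U$ is the union of two disjoint quasiopen sets $V_0$ and $V_1$ of positive capacity. Theorem~\ref{thm-HW} provides nonempty finely open sets $W_i\subset V_i$ such that $Z=U\setm(W_0\cup W_1)$ has capacity zero. By Lemma~\ref{lem-thin}, $\Hm(Z)=0$. But $U\setm Z=W_0\cup W_1$ is not finely connected.

(b) $\Rightarrow$ (a)
Nonempty finely open sets have positive capacity, and they are quasiopen by Theorem~\ref{thm-HW}.
\end{proof}

Conditions (d) and (e) do not involve $\alpha$ and $p$, and so we obtain the following consequence.

\begin{cor}
If $U$ is open in two of the fine topologies with $1<\alpha p\le n$, then it is connected in one of them if and only if it is connected in the other.
\end{cor}

The next corollary complements the uniqueness theorem of Bj\"orn--Bj\"orn~\cite{BB}. Our functions are defined on all of $\R^n$, but their order and integrability are unrelated to $\alpha$ and $p$.

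\begin{cor}
Let $U$ be a fine domain, $k\ge1$ and $u\in W^{k,1}_{\rm loc}(\R^n)$. If $\nabla^ku=0$ a.e.\ in $U$, then $u$ coincides a.e.\ in $U$ with a polynomial of degree less than $k$.
\end{cor}

\begin{proof}
Let $k=1$, and choose a Borel set $U'\supset U$ with $|U'\setm U|=0$. By the coarea formula and \eqref{eq-Fed},
\[
0=\int_{U'}|\nabla u|\,dx=\int_{-\infty}^\infty\Hm(U'\cap\bd\{u>t\})\,dt.
\]
Theorem~\ref{thm-conn}\,(e) shows that, for a.e.\ $t$, either $u>t$ a.e.\ in $U$ or $u\le t$ a.e.\ in $U$. Hence $u$ is a.e.\ constant in $U$.

For $k>1$, the derivatives of order $k-1$ are thus a.e.\ constant in $U$. We subtract a polynomial with these derivatives and use induction.
\end{proof}

\section{Paths avoiding a thin set}\label{sect-local}

The result of this section is purely geometric.

\begin{prop}\label{prop-local}
Let $\theta\ge0$ and $x\notin F\subset\R^n$, and assume that
\[
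\sum_j\delta_j(F,x)^{n-1+\theta}<\infty.
\]
Then the set of points which cannot be joined to $x$ by a $\theta$-path in $\R^n\setm F$ has density zero at $x$.
\end{prop}

Put $d=n-1$. We write points of $\R^n$ as $(x',x_n)$ with $x'\in\R^d$, and denote open balls in $\R^d$ by $D(a,\rho)$. For $u,v\in\R^d$, let $S(u,v)$ be the closed segment from $(u,0)$ to $(v,1)$. We first estimate the probability that a random segment hits a given ball.

\begin{lem}\label{lem-prob}
Let $u$ and $v$ be independent and uniformly distributed in two balls which are contained in $D(0,2)$ and have radii at least $\rho$. Then $S(u,v)$ meets a given ball $B((b,t),r)\subset\R^n$ with probability at most $(10r/\rho)^d$.
\end{lem}

\begin{proof}
Let $t'$ be the point of $[0,1]$ nearest to $t$. Suppose that the point of $S(u,v)$ at height $\lambda$ lies in the ball. Then $|\lambda-t'|<r$, and since $|u-v|\le4$,
\[
|(1-t')u+t'v-b|<5r.
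\]
If $t'\le\frac12$, then for each fixed $v$ this confines $u$ to a ball of radius $10r$. If $t'>\frac12$, the same holds with $u$ and $v$ interchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
We may assume that $x=0$, and we write $\delta_j=\delta_j(F,0)$.

First let $\theta=0$. The map $y\mapsto y/|y|$ is $2^{j+1}$-Lipschitz on the set $\{y:2^{-j-1}\le|y|<2^{-j}\}$. The directions of the points in $F\cap B(0,2^{-J})$ therefore form a subset of $S^{n-1}$ with outer surface measure at most $C\sum_{j\ge J}\delta_j^d$. This tends to $0$ as $J\to\infty$. If $y\in B(0,2^{-J})$ has any other direction, then the segment from $0$ to $y$ avoids $F$. This proves the claim for $\theta=0$.

Now let $\theta>0$, and put $\mu_j=(\delta_{j-2}+2^{-j})^d$ for $j\ge2$. Then
\begin{equation}\label{eq-mu}
\sum_j\mu_j^{1+\theta/d}<\infty.
\end{equation}

\emph{Step 1. Straightening a cone.}
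The convex set
\[
K_j=\{(x',x_n):2^{-j-1}\le x_n\le2^{-j}\text{ and }|x'|\le2x_n\}
\]
is contained in $B(0,2^{2-j})$. The projective map
\[
T_j(x',x_n)=\Bigl(\frac{x'}{x_n},\frac{2^{-j}}{x_n}-1\Bigr)
\]
is $C2^j$-Lipschitz on $K_j$. For $u,v\in D(0,2)$, it maps the segment from $2^{-j}(u,1)$ to $2^{-j-1}(v,1)$, which lies in $K_j$, onto $S(u,v)$.

We can cover $T_j(F\cap K_j)$ by balls $B((b_{ji},t_{ji}),r_{ji})$, $i=1,2,\dots$, with $\sum_ir_{ji}^d\le C\mu_j$. Let $O_j$ be their union, and let
\[
h_j=\sum_i\chi_{D(b_{ji},r_{ji})},\quad\text{so that }\int_{\R^d}h_j\le C\mu_j.
\]

\emph{Step 2. Choosing a ray.}
Let $\eta>0$ be a small constant depending only on $n$, to be fixed in Step~3. For $a\in\R^d$ put
\[
\sigma_j(a)=\sup\biggl\{\rho>0:\int_{D(a,\rho)}h_j>\eta\rho^d\biggr\},
\]
where $\sup\emptyset=0$. This function is lower semicontinuous, and $\sigma_j^d\le C\mu_j/\eta$. By the weak type estimate for the maximal function, the set $\{\sigma_j>0\}$ has $d$-dimensional measure at most $C\mu_j/\eta$. Consequently,
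\[
\int_{\R^d}\sigma_j(a)^\theta\,da\le C(\mu_j/\eta)^{1+\theta/d}.
\]
In view of \eqref{eq-mu}, we can fix $a\in D(0,1)$ such that the numbers $\sigma_j=\sigma_j(a)$ satisfy $\sum_j\sigma_j^\theta<\infty$.

Let $J$ be any integer so large that $\sigma_j\le\frac12$ for all $j\ge J$, and define
\[
\rho_j=\max\Bigl\{2^{J-j},\ \sup_{i\ge J}2^{1-|i-j|}\sigma_i\Bigr\},\quad j\ge J.
\]
Estimating the supremum by a sum for the last property, we see that
\begin{equation}\label{eq-rho}
\rho_J=1,\qquad\sigma_j<\rho_j\le1,\qquad\tfrac12\rho_j\le\rho_{j+1}\le2\rho_j,\qquad\sum_{j\ge J}\rho_j^\theta<\infty.
\end{equation}
Let $D_j=D(a,\rho_j)\subset D(0,2)$, and let $P_j$ be the normalized Lebesgue measure on $D_j$.

\emph{Step 3. Most segments are free.}
Consider the open set
\[
N_j=\{(u,v)\in D_j\times D_{j+1}:S(u,v)\cap O_j\ne\emptyset\}.
\]
All the segments $S(u,v)$ with $(u,v)\in D_j\times D_{j+1}$ lie in $D(a,2\rho_j)\times[0,1]$. Suppose that one of them meets the ball $B((b_{ji},t_{ji}),r_{ji})$. Then $D(b_{ji},r_{ji})$ meets $D(a,2\rho_j)$. Hence $D(b_{ji},r_{ji})\cap D(a,4\rho_j)$ contains a ball of radius $\min\{r_{ji},\rho_j\}$. On the other hand, by Lemma~\ref{lem-prob} and \eqref{eq-rho}, the probability of meeting $B((b_{ji},t_{ji}),r_{ji})$ is at most $C(\min\{r_{ji},\rho_j\}/\rho_j)^d$.

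Summing over these $i$, and using that $4\rho_j>\sigma_j$, we get
\[
(P_j\times P_{j+1})(N_j)\le\frac{C}{\rho_j^d}\int_{D(a,4\rho_j)}h_j\le C_0\eta,
\]
where $C_0$ depends only on $n$. We fix $\eta=1/(8C_0)$.

Call $u\in D_j$ \emph{good} if $P_{j+1}(\{v:(u,v)\in N_j\})\le\frac12$. By Chebyshev's inequality, the good points of $D_j$ have $P_j$-measure at least $\frac34$. Since $\frac12+\frac34>1$, for every good $u\in D_j$ there is a good $v\in D_{j+1}$ with $(u,v)\notin N_j$.

\emph{Step 4. Paths from the good points.}
Let $u_J\in D_J$ be good. By Step~3 we can choose $u_j\in D_j$ recursively so that $(u_j,u_{j+1})\notin N_j$ for all $j\ge J$. Put $z_j=2^{-j}(u_j,1)$. By Step~1, the segments $[z_j,z_{j+1}]$ avoid $F$. Moreover,
\[
z_j-z_{j+1}=2^{-j-1}(2u_j-u_{j+1},1)\quad\text{and}\quad|2u_j-u_{j+1}-a|\le4\rho_j.
\]
Together with the origin, these segments thus form a path of finite length from $z_J$ to $0$ in $\R^n\setm F$. The direction $e_j$ of the $j$th segment satisfies $|e_j-e|\le C\rho_j$, where $e=-(a,1)/|(a,1)|$.

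Let $\tau=e_j$ on the half-open parameter interval of the $j$th segment, and $\tau=e$ at the end point. An increasing sequence of parameters enters and leaves each of these intervals at most once. Hence
\[
V_\theta(\tau)\le C\sum_{j\ge J}|e_j-e|^\theta\le C\sum_{j\ge J}\rho_j^\theta<\infty,
\]
and we have a $\theta$-path.

\emph{Step 5. Reaching most points.}
Cover $F\cap B(0,2^{2-J})$ by balls with radii $r_i$ such that $\sum_ir_i^d\le C2^{-Jd}\mu_J$, and let $O$ be their union. Let
\[
Q=D(0,2^{-J})\times(-2^{-J-1},2^{-J-1})\supset B(0,2^{-J-1}).
\]
For $u\in D_J$ and $y\in Q$, the segment $I(u,y)$ from $2^{-J}(u,1)$ to $y$ lies in $B(0,2^{2-J})$. It therefore avoids $F$ if it avoids $O$.

Fix $|t|<2^{-J-1}$. The affine map
\[
(x',x_n)\longmapsto\Bigl(2^Jx',\frac{2^{-J}-x_n}{2^{-J}-t}\Bigr)
\]
is $2^{J+1}$-Lipschitz, and it takes $I(u,(2^{-J}v,t))$ onto $S(u,v)$ for $v\in D(0,1)$. We apply Lemma~\ref{lem-prob} with $\rho=\rho_J=1$, sum over $i$ and integrate over $t$. This shows that $I(u,y)$ meets $O$ with probability at most $C\mu_J$, when $(u,y)$ is uniformly distributed in $D_J\times Q$. Hence the set
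\[
Y=\bigl\{y\in Q:P_J(\{u:I(u,y)\cap O\ne\emptyset\})>\tfrac12\bigr\}
\]
satisfies $|Y|\le C\mu_J|Q|$.

If $y\in Q\setm Y$, then there is a good $u\in D_J$ such that $I(u,y)$ avoids $F$. This segment, followed by the path from Step~4, is a $\theta$-path from $y$ to $0$ in $\R^n\setm F$. As $J$ can be any large integer and $\mu_J\to0$, the proof is complete.
\end{proof}

\section{Polygonal connectedness and \boldmath$\theta$-paths}\label{sect-final}

We now show that the exponent in Theorem~\ref{thm-paths} cannot be improved. Recall that $q$ was defined in \eqref{eq-q}.

\begin{example}\label{ex}
Assume that $q>n-1+\theta$, so that in particular $\alpha p<n$. We construct a fine domain $U\ni0$ in which no nonconstant $\theta$-path starts at $0$.

For $m\ge4$, let $\Sigma_m$ be a maximal $2^{-m}$-separated subset of $S^{n-1}$. It has at most $C2^{m(n-1)}$ points. Let $k_m=\lceil2^{m\theta}\rceil$. Form a sequence $\omega_1,\omega_2,\dots$ by listing the points of $\Sigma_4$ exactly $k_4$ times, then those of $\Sigma_5$ exactly $k_5$ times, and so on. We call each single listing of $\Sigma_m$ a \emph{block of level} $m$, and put $\eps_j=2^{-m}$ for the indices $j$ in such a block. Then
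\begin{equation}\label{eq-eps}
\sum_j\eps_j^q\le C\sum_m2^{m(\theta+n-1-q)}<\infty.
\end{equation}
Let $r_1=\frac12$ and $r_{j+1}=\frac12\eps_jr_j$, and define
\[
B_j=\overline{B(r_j\omega_j,4\eps_jr_j)},\qquad F=\bigcup_jB_j,\qquad U=\R^n\setm F.
\]
The balls $B_j$ lie in the pairwise disjoint shells $\{x:\frac34r_j\le|x|\le\frac54r_j\}$. As $n\ge2$, the set $U\setm\{0\}$ is open and connected in the Euclidean topology.

\emph{The set $U$ is finely open.}
For $r>0$, let $k$ be the first index with $r_k<2r$. Then $F\cap B(0,r)\subset\bigcup_{j\ge k}B_j$. Since $\eps_j$ is nonincreasing and $r_j$ decreases geometrically, \eqref{eq-ball} gives
\[
\Cp(F\cap B(0,r))\le C(\eps_kr_k)^{n-\alpha p}.
\]
The integral in \eqref{eq-thin}, with $E=F$ and $x=0$, is thus at most
\[
C\sum_k\int_{r_k/2}^\infty\Bigl(\frac{\eps_kr_k}{r}\Bigr)^q\frac{dr}{r}\le C\sum_k\eps_k^q,
\]
which is finite by \eqref{eq-eps}. Hence $F$ is thin at $0$, and $U$ is finely open.

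\emph{The set $U$ is finely connected.}
Let $A$ be measurable with $\Hm(U\cap\bd A)=0$. By Lemma~\ref{lem-iso}, each ball $B\subset U\setm\{0\}$ satisfies $|B\cap A|=0$ or $|B\setm A|=0$. Since $U\setm\{0\}$ is connected, the same alternative holds for all these balls. Condition (e) in Theorem~\ref{thm-conn} follows.

\emph{No $\theta$-path leaves the origin.}
Let $\gamma(s)=\int_0^s\tau(t)\,dt$, $0\le s\le L$, be a path in $U$, where $L>0$ and $|\tau|=1$. To a block of level $m$, with indices $k,\dots,l$ and $\eps=2^{-m}$, we assign the interval $I=[\eps r_l,r_k]$. These intervals are pairwise disjoint, because $r_{l+1}<\eps r_l$. All but finitely many of them lie in $[0,L]$.

We claim that each such $I$ contains two points at which the values of $\tau$ differ by more than $\eps$. If not, let $\omega=\tau(r_k)$ and choose $j\in\{k,\dots,l\}$ with $|\omega_j-\omega|\le\eps$. Then
\[
|\gamma(r_j)-r_j\omega_j|\le\int_0^{r_j}|\tau(t)-\omega|\,dt+\eps r_j
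\le2\eps r_l+\eps r_j+\eps r_j\le4\eps r_j.
\]
Thus $\gamma(r_j)\in B_j$, which is impossible. This proves the claim, and so for some $m_0$,
\[
V_\theta(\tau)\ge\sum_{m\ge m_0}k_m2^{-m\theta}=\infty.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-paths}]
If (b) fails, then $q>n-1+\theta$. Example~\ref{ex} gives the last assertion of the theorem, and in particular (a) fails.

Conversely, assume that $q\le n-1+\theta$, and let $U$ be a fine domain. Call two points of $U$ equivalent if they can be joined by a $\theta$-path in $U$. This is an equivalence relation. For each $x\in U$, Lemma~\ref{lem-thin} shows that Proposition~\ref{prop-local} applies to $F=\R^n\setm U$. Hence every equivalence class is density open. By Theorem~\ref{thm-conn}, $U$ is connected in the density topology, so there is only one class.
\end{proof}

\begin{remark}
The assumption $\alpha p>1$ is necessary in Theorem~\ref{thm-conn}. If $\alpha p\le1$, then hyperplanes have capacity zero, see \cite[Section~5.1]{AH}. The complement of a dense countable family of hyperplanes parallel to the coordinate hyperplanes is then finely open but contains no nonconstant path. Moreover, $\R^n$ is not quasiconnected in this case, although it satisfies (e) by Lemma~\ref{lem-iso}.
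\end{remark}

Theorem~\ref{thm-conn}\,(c) gives a sufficient condition for a set not to separate any fine domain. We do not know the exact condition.

\begin{openprob}
Which sets $Z\subset\R^n$ have the property that $U\setm Z$ is finely connected for every $(\alpha,p)$-fine domain $U$? Does the answer depend on $\alpha$ and $p$?
\end{openprob}

\end{document}
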